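\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\title[The exact order of reversible pebbling time on chains]
      {The Exact Order of Reversible Pebbling Time\\ on Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q25; Secondary 68Q05, 68W40}
\keywords{Reversible computation, pebble game, time--space trade-off,
logarithmic correction}

\begin{document}

\begin{abstract}
We find the optimal time of reversible pebbling on a chain up to an
absolute constant factor, for every length and every number of pebbles.
At minimal space it is $\Theta(n^{1.3317\ldots}(\log n)^{\beta})$ for an
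explicit constant $\beta\approx1.1985$; only the power of $n$ was known
before.  The general formula also gives the exponent along the whole
time--space trade-off, and it extends to complete computations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bennett's reversible pebble game \cite{Benn89} is played on an initially
empty chain with nodes $1,2,\dots$\,.  One move adds or removes one
pebble.  This is allowed at node $1$ at any time, and at node $i>1$ only
while node $i-1$ is occupied.

Write $F(n,S)$ for the fewest moves that leave a pebble on node $n$ and
nowhere else, without ever using more than $S$ pebbles, and put
$F(0,S)=0$.  Knill \cite[Theorems 2.1 and 2.3]{Knill95} showed that
$F(n,S)<\infty$ exactly when $n\le2^{S-1}$, that $F(1,S)=1$, and that
\begin{equation}
  F(n,S) \;=\; \min_{1\le m<n}
  \bigl[F(m,S)+F(m,S{-}1)+F(n{-}m,S{-}1)\bigr]\qquad(n,S\ge2).
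  \label{eq:knill}
\end{equation}
For $S$ proportional to $\log n$ he obtained upper and lower bounds with
different exponents \cite[Theorem 2.11]{Knill95}.  At minimal space, let
$f_p=F(2^{p-1},p)$.  Bennett's strategy gives $f_p\le3^{p-1}$
\cite{LeSh90,LiTV98}.  Recently Yokoyama \cite{Yoko26} proved that
$f_p=c^{p+o(p)}$, where
\begin{equation}
  \log_2c \;=\; 1+\sup_{q>0}\bigl(1/q-\log_2\rho_c(q)\bigr)
  \;=\;1.331742379256310\ldots
  \label{eq:c}
\end{equation}
and $\rho_c(q)>0$ solves $\rho^{-q}+(1{+}\rho)^{-q}=1$.  This leaves a
factor $e^{o(p)}$ undetermined, and it does not give the exponent when
$S\sim\alpha\log_2n$ with $\alpha>1$.  We settle both questions.

Logarithms without a base are natural, $L=\log2$, and
$h(x)=-x\log x-(1{-}x)\log(1{-}x)$.  We write $X\asymp Y$ if $X/Y$ lies
between two positive absolute constants.  For $q>0$ let
$t=1/(1+\rho_c(q))$ and $b=t^q$.  Then $t,b\in(0,\frac12)$ and
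\begin{equation}
   1-b \;=\; \bigl(t/(1-t)\bigr)^q . \label{eq:curve}
\end{equation}
Define four further functions of $q$ by
\begin{equation}
   U=\frac{h(b)}{1-bt},\qquad K=\frac{b\,h(t)}{1-bt},\qquad
   R=\frac{t(1-t)\,h(b)^2}{q^2(1-b)\,h(t)^2},\qquad
   \theta=\frac{1+R}{q-R}.
   \label{eq:param}
\end{equation}
By Lemma~\ref{lem:curve} below, $U$ takes each value in $(0,L]$ exactly
once, and $\theta>0$ at these points.

\begin{theorem}[exact order at minimal space]\label{thm:main}
Let $q_*$ solve $U=L$, let $K_*,\theta_*$ be the values of $K,\theta$ at
$q_*$, and put $\beta=\frac32\theta_*$.  Then $c=2e^{K_*}$ and
\[
   f_p \;\asymp\; c^{\,p}\,p^{\,\beta} .
\]
\end{theorem}

Numerically $\beta\approx1.1985$.  Theorem~\ref{thm:main} is the boundary
case of a formula that holds everywhere.

\begin{theorem}[the whole trade-off]\label{thm:all}
Let $n,S$ be any integers with $2\le n\le2^{S-1}$, and evaluate $K$ and
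$\theta$ at the solution $q$ of $U=(\log n)/S$.  Then
\[
   F(n,S) \;\asymp\; n\,e^{SK}
   \left(\frac{S^{3/2}}{S-\log_2n}\right)^{\theta} .
\]
\end{theorem}

In particular, for fixed $\alpha>1$ and $S=\alpha\log_2n+O(1)$,
\[
   F(n,S)=\Theta\bigl(n^{1+b\,h(t)/h(b)}(\log n)^{\theta/2}\bigr),
   \qquad\text{where }U=L/\alpha .
\]
This closes the gap between Knill's two exponents for every $\alpha$.

The last result is about complete computations: plays that visit node
$n$ and return to the empty chain.  Let $T(n,S)$ be the length of a
shortest one with at most $S$ pebbles.  The least budget that suffices is
$S_{\min}(n)=\lceil\log_2(n+1)\rceil$ \cite{LiTV98}.  At that budget
Yokoyama \cite{Yoko26} obtained $T=n^{\log_2c+o(1)}$, improving a lower
bound of Kr\'a\v{l}ovi\v{c} \cite{Kral04}.

\begin{theorem}[complete computations]\label{thm:complete}
For $1\le n\le2^S-1$ we have $T(n,S)\asymp F(n{+}1,S{+}1)$.  For all
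$n\ge2$,
\[
   T\bigl(n,S_{\min}(n)\bigr) \;\asymp\; n^{\log_2c}(\log n)^{\beta} .
\]
\end{theorem}

The proofs take \eqref{eq:knill} and Knill's finiteness criterion as their
only input, but they borrow several ideas.  The use of differences is
Knill's.  Comparison through a dual pair of inequalities, the curve
\eqref{eq:curve}, and profiles of slowly varying slope come from
\cite{Yoko26}.  The shape $S^{3/2}/(S-\log_2n)$ is suggested by Bramson's
correction for Fisher--KPP fronts \cite{Bram83} and its derivation from a
Dirichlet problem \cite{HNRR13}; see \cite{BKM01} for such fronts in
recursions on trees.  That analogy alone would predict
$\beta=3/(2q_*)\approx0.99$.  The true value is larger because the
pebbling recursion remains nonlinear ahead of its front.  The main new
steps are a second-order form of the dual pair, uniform in $q$, and two
barriers for it that differ by a bounded amount.

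\section{The marginal recursion}\label{sec:prelim}

For $1\le i\le2^{S-1}$ let $d(i,S)=F(i,S)-F(i{-}1,S)$, and let
$d(i,S)=+\infty$ for larger $i$.  For real $x>0$ put
$d(x,S)=d(\lceil x\rceil,S)$.  The first lemma is due to Knill
\cite[Lemma 2.5]{Knill95}; we state it in the multiset form of
\cite{Yoko26}.

\begin{lemma}[merge]\label{lem:merge}
The function $d(\cdot,S)$ is nondecreasing.  For $S\ge2$ the multiset
$\{d(i,S)\}_{i\le2^{S-1}}$ is the union of the two lists
\[
   a_i=d(i,S{-}1),\qquad a_i'=d(i,S)+d(i,S{-}1)\qquad(1\le i\le2^{S-2}).
\]
\end{lemma}

\begin{proof}
We use induction on $S$, the case $S=1$ being trivial.  We have
$d(1,S)=1=a_1$ and $d(2,S)=2=a_1'$.  Let $3\le n\le2^{S-1}$ and suppose
$d(\cdot,S)$ is nondecreasing up to $n-1$.  By \eqref{eq:knill},
$F(n,S)-3$ is the least total of $n-2$ entries that form a prefix of
$(a_i)_{i\ge2}$ together with a prefix of $(a_i')_{2\le i<n}$.  The same
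holds for $F(n{-}1,S)-3$ with $n-3$ entries.  Both lists are sorted and
their entries are at least $2$.  So $d(n,S)$ is the $(n{-}2)$nd smallest
entry of their union, while $d(n{-}1,S)$ is the $(n{-}3)$rd smallest, or
$2$ if $n=3$.  This proves monotonicity.  The same argument, applied to the
full lists, then gives the merge.
\end{proof}

For finite $v$ let $N_S(v)=\#\{i:d(i,S)\le v\}$ and
$N_S'(v)=\#\{i:a_i'\le v\}$.  Then $d(x,S)\le v$ iff $N_S(v)\ge x$, and
$N_S=N_{S-1}+N_S'$.  As $0\le N_S'\le N_{S-1}$, we get
\begin{equation}
   d(x/2,S{-}1)\;\le\; d(x,S)\;\le\; d(x,S{-}1). \label{eq:mono}
\end{equation}
The second inequality gives $N_S'(v)\ge N_{S-1}(v/2)$.  Hence, by
induction and as in \cite[Lemma 2.9]{Knill95},
\begin{equation}
   N_S(2^j)\;\ge\;\binom{S-1}{j}\qquad(j\ge0). \label{eq:binom}
\end{equation}

We turn to the functions \eqref{eq:param}.  A dot denotes $d/dq$.  For
$r=1/q$ put $\lambda(r)=r\log(1-b)=-\log\rho_c(q)$.

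\begin{lemma}[the curve]\label{lem:curve}
For $q>0$ we have $U=qK-\log(1-b)$, $\lambda'(1/q)=-U$, and
\begin{equation}
   \dot b=-(1-b)K,\quad \dot t=\frac{t(1-t)U}{q^2},\quad \dot U=q\dot K,
   \quad \dot K=-\frac{b(1-b)h(t)^2}{(1-bt)^3}\Bigl(1-\frac Rq\Bigr).
   \label{eq:ode}
\end{equation}
Moreover $R<\frac12$ for $q\ge1$, and $U>L$ for $q\le1$.  Hence each
$u\in(0,L]$ equals $U$ at exactly one $q$, and this $q$ exceeds $1$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_c(q)=(1-t)/t$ and $\omega=-\log(1-b)=q\log\rho$.  Then
$h(t)=-\log t-(1-t)\log\rho$ and $h(b)=q(1-b)\log\rho-qb\log t$.  These
give $h(b)=(1-bt)\omega+qb\,h(t)$, that is, $U=\omega+qK$.
Differentiating $e^{-\omega}+t^q=1$, with $t=1/(1+e^{\omega/q})$, gives
$(1-bt)\dot\omega=-b\,h(t)$, so $\dot\omega=-K$.  The formulas for
$\dot b$ and $\dot U$ follow.  So does
$\frac{d}{dq}\log\rho=-U/q^2$, which gives $\dot t$ and $\lambda'$.
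Finally $h'(t)=\log\rho$ and $K+\log\rho=U/q$, so
\[
   \dot K=\frac{\dot b\,h(t)}{(1-bt)^2}+\frac{b\,\dot t}{1-bt}\cdot\frac Uq ,
\]
which is the last formula of \eqref{eq:ode}.

If $q\ge1$ then $b\le t<\frac12$, so $R\le t/q^2<\frac12$.  Thus $U$
decreases strictly on $[1,\infty)$, and it tends to $0$ since $b<2^{-q}$.
At $q=1$ we have $t=b=(3-\sqrt5)/2$.  If $q\le1$, then $t\le b$, and
$(1-b)^2<0.4<L$ because $\dot b<0$.  Also $b/(1-b)=(1-t)^q\ge1-t$, so
$0<1-2b\le t(1-b)$.  Using $\log x\le x-1$,
\[
   L-h(b)=b\log2b+(1-b)\log(2-2b)\le(1-2b)^2\le t^2(1-b)^2<btL .
\]
This says that $U>L$.
\end{proof}

We may therefore regard $q,t,b,K,\theta$ as smooth functions of
$u=U\in(0,L]$.  Primes on $K$ refer to $u$.  By Lemma~\ref{lem:curve},
\begin{equation}
   K(u)=\max_{r>0}\bigl(ur+\lambda(r)\bigr),\qquad K'=\frac1q,\qquad
   K''=-\frac1{q^3\dot K}=-\frac1{\lambda''(1/q)}>0,
   \label{eq:legendre}
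\end{equation}
and the maximum is attained only at $r=1/q$.  At $u=L$, comparison with
\eqref{eq:c} gives $c=2e^{K_*}$, and the choice $r=1$ gives
\begin{equation}
   e^{-K_*}\le1/(\sqrt5-1)<0.81 . \label{eq:81}
\end{equation}

To control $q\to\infty$, let $\cB$ be the algebra of functions on $q\ge1$
of the form $f(t,b,1/q)$, where $f$ is smooth near the compact closure of
the curve $q\mapsto(t,b,1/q)$.  Its elements are bounded, and those
bounded away from $0$ are units.

\begin{lemma}[uniformity]\label{lem:unif}
The functions $-(\log b)/q$, $K/b$, $U/(qb)$, $-\dot K/b$ and $q\theta$
are positive units of $\cB$, and $1\le q\theta\le3$.  The operator
$u\,d/du$ preserves each of $\cB$, $q^{-1}\cB$ and $bq^{-1}\cB$, and it
maps $q$ and $\log b$ into $\cB$.
\end{lemma}

\begin{proof}
For $q\ge1$ we have $\frac13<t<\frac12$, and
\[
   \frac{h(b)}{qb}=-\log t-\frac{1-b}{q}\cdot\frac{\log(1-b)}{b}
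\]
is an element of $\cB$ that exceeds $L$.  Hence $R\in\cB$, and the first
sentence follows from \eqref{eq:param}, \eqref{eq:ode} and $R<\frac12$.
By \eqref{eq:ode}, $\dot t$ and $\dot b/b$ lie in $\cB$, so $d/dq$ has all
the properties in the second sentence.  Finally
$u\,d/du=(U/\dot U)\,d/dq$, and $U/\dot U$ is a unit.
\end{proof}

We work in the coordinates $(S,y)$, where $y=\log x$.  For $0<y\le LS$ put
$u=y/S$, and
\[
   k=bS,\qquad \Psi(S,y)=SK+\theta\log\frac{S^{3/2}}{LS-y}\quad(y<LS),
\]
with $b,K,\theta$ evaluated at $u$.  By Lemma~\ref{lem:unif},
$SK\asymp k$ and $y\asymp qk$.  Our goal is to prove
\begin{equation}
   \log d(e^y,S)=\Psi(S,y)+O(1)\qquad
   \bigl(S\in\mathbb Z,\ 0<y\le L(S-1)\bigr).
   \label{eq:goal}
\end{equation}

\begin{lemma}[initial region]\label{lem:init}
For every $k_0$, both $\log d(e^y,S)$ and $\Psi(S,y)$ are bounded on the
part of the range in \eqref{eq:goal} where $k\le k_0$.
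\end{lemma}

\begin{proof}
Since $q\asymp\log(1/b)$, we have $y=O(k\log(S/k))$.  So $e^y\le S^m$ for
an integer $m=m(k_0)$.  By \eqref{eq:binom}, $1\le d(e^y,S)\le2^{m+1}$ for
all large $S$, and the remaining $S$ contribute finitely many values.  In
$\Psi$, the term $SK$ is $O(k_0)$, and
$0\le\theta\log S=\theta\log k-\theta\log b$ is bounded above.  The ratio
$S/(LS-y)$ is $\asymp1$ if $u\le L/2$.  Otherwise $S=O(k_0)$ and
$L\le LS-y\le LS$.
\end{proof}

\section{The dual pair to second order}\label{sec:dual}

The next lemma is Yokoyama's dual pair \cite[Lemma 3.1]{Yoko26},
transposed from the counting function to $d$.

\begin{lemma}[dual pair]\label{lem:dual}
For $S\ge2$, $x>0$ and $0<s<1$, the number $d(x,S)$ lies between
\[
   d\bigl((1{-}s)x,S{-}1\bigr)\qquad\text{and}\qquad d(sx,S)+d(sx,S{-}1) .
\]
\end{lemma}

\begin{proof}
If a finite $v$ is at least both numbers, then $N_{S-1}(v)\ge(1-s)x$ and
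$N_S'(v)\ge sx$, so $N_S(v)\ge x$.  If $v$ is smaller than both, then both
inequalities fail, so $N_S(v)<x$.
\end{proof}

For a real function $\psi$, a point $(S,y)$ and a split
$s\in(0,\frac34]$, put
\[
   \psi^{(1)}=\psi\bigl(S{-}1,\,y+\log(1{-}s)\bigr),\qquad
   \psi^{(2)}=\log\bigl(e^{\psi(S,\,y+\log s)}+e^{\psi(S-1,\,y+\log s)}\bigr).
\]
We call the three points used here the \emph{neighbours} of $(S,y)$.  We
say that $\psi$ is a \emph{supersolution} at $(S,y)$ if some split makes
both numbers at most $\psi(S,y)$, and a \emph{subsolution} if some split
makes both at least $\psi(S,y)$.  Let
\[
   \Omega=\{(S,y):S\in\mathbb Z,\ 0<y\le L(S-1),\ k\ge1\}.
\]

\begin{lemma}[comparison]\label{lem:comp}
Let $\psi$ be defined for $0<y\le LS$ and bounded on
$\Omega\cap\{k\le k_0\}$.
\begin{enumerate}
\item[(a)] If $\psi$ is a subsolution at every point of
$\Omega\cap\{k>k_0\}$, with neighbours satisfying $k\ge1$, then
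$\log d(e^y,S)-\psi$ is bounded below on $\Omega$.
\item[(b)] If $\psi$ is a supersolution at every such point, with
neighbours in $\Omega$, then $\log d(e^y,S)-\psi$ is bounded above on
$\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a constant to $\psi$ preserves the hypotheses.  So by
Lemma~\ref{lem:init} we may assume that $\psi\le\log d$ in case (a), or
$\psi\ge\log d$ in case (b), wherever $k\le k_0$.  Lemma~\ref{lem:dual}
propagates this inequality by induction on $S$ and then on
$\lceil y/\log\frac43\rceil$.  In case (a), a neighbour outside $\Omega$
has $d=+\infty$, so the inequality holds there too.
\end{proof}

For smooth $\psi$ these conditions can be tested by a differential
operator.  Given $q>0$, define three steps in the $(S,y)$ plane and their
weights:
\[
\begin{aligned}
   v_1&=(-1,\log(1{-}b)), & v_2&=(0,\log b), & v_3&=(-1,\log b),\\
   \pi_1&=1-b, & \pi_2&=bt, & \pi_3&=b(1-t).
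\end{aligned}
\]
At a point where $\psi_y>0$, take these for $q=1/\psi_y$ and put
\[
   \cP\psi\;=\;\psi_S-\lambda(\psi_y)
   -\frac1{2(1-bt)}\sum_{j=1}^3\pi_j\,\nabla^2\psi(v_j,v_j).
\]

\begin{lemma}[one step]\label{lem:step}
For every $q_0>0$ there is $C_0$ with the following property.  Let
$\psi_y(S,y)=1/q$ with $q\ge q_0$, and let $t,b$ belong to this $q$.
Suppose that $0<\eta\le1/C_0$, that $\psi$ is $C^3$ on the box
$Q=[S{-}1,S]\times[y+\log b-1,\,y]$, and that on $Q$
\begin{equation}
   q\,\bigl|(b^{-1}\partial_S)^i(q\,\partial_y)^j\psi\bigr|\le\eta^{i+j-1}
   \qquad(i+j=2,3). \label{eq:hyp}
\end{equation}
Then $\psi$ is a supersolution at $(S,y)$ if $(q/b)\cP\psi\ge C_0\eta^2$
there, and a subsolution if $(q/b)\cP\psi\le-C_0\eta^2$.  In both cases the
neighbours lie in $Q$.
\end{lemma}

\begin{proof}
Implied constants depend only on $q_0$.  Replacing $\psi(S',y')$ by
$\psi(S',y')-a(S'-S)$ preserves \eqref{eq:hyp}, lowers $\cP\psi$ by $a$,
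and raises the values on level $S-1$ by $a$.  So it suffices to treat the
case $(q/b)\cP\psi=\pm C_0\eta^2$.  Put
\[
   \varphi(\sigma,\tau)=q\bigl[\psi(S+\sigma/b,\,y+q\tau)-\psi(S,y)\bigr]
   -q\tau-\sigma\,\frac{\log(1-b)}b .
\]
In these coordinates $Q$ has bounded size, and the steps become
\[
   \xi_1=\bigl(-b,\ q^{-1}\log(1-b)\bigr)=O(b),\qquad
   \xi_2=(0,\log t),\qquad \xi_3=(-b,\log t).
\]
Thus $\sum_j\pi_j|\xi_j|^m=O(b)$ for $m=2,3$.  The second and third
derivatives of $\varphi$ are at most $\eta$ and $\eta^2$.  At the origin
$\varphi=\varphi_\tau=0$, and
\[
   \varphi_\sigma=(q/b)\bigl(\psi_S-\lambda(\psi_y)\bigr)
   =(q/b)\cP\psi+O(\eta)=O(\eta),
\]
because $C_0\eta^2\le\eta$.  Hence $\nabla\varphi=O(\eta)$ on the box.  In
particular the numbers $\varphi_j=\varphi(\xi_j)$ are $O(\eta)$, and
$\varphi_1=O(b\eta)$.

Take $s=be^\epsilon$, where
\[
   \epsilon=\tfrac12\Bigl(\frac{1-b}b\varphi_1-t\varphi_2-(1-t)\varphi_3\Bigr)
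   =O(\eta).
\]
For large $C_0$ we have $|\epsilon|\le\frac13$, so $s\le\frac34$ and the
neighbours lie in $Q$.  Their coordinates $\xi_j'$ satisfy
$\xi_1'=\xi_1+O(b\eta)$ and $\xi_j'=\xi_j+O(\eta)$ for $j=2,3$.  With
$\psi=\psi(S,y)$, the identities $b=t^q$ and \eqref{eq:curve} give
\begin{align*}
   \frac{1-b}b\,q(\psi^{(1)}-\psi)
     &=\frac{1-b}b\Bigl[\log\frac{1-be^\epsilon}{1-b}+\varphi(\xi_1')\Bigr]
      =-\epsilon+\frac{1-b}b\varphi_1+O(\eta^2),\\
   q(\psi^{(2)}-\psi)
     &=\epsilon+q\log\bigl(te^{\varphi(\xi_2')/q}+(1-t)e^{\varphi(\xi_3')/q}\bigr)\\
     &=\epsilon+t\varphi_2+(1-t)\varphi_3+O(\eta^2).
\end{align*}
By the choice of $\epsilon$, both right-hand sides equal
$\frac1{2b}\sum_j\pi_j\varphi_j+O(\eta^2)$.  By Taylor's formula this is
$-\frac12(1-bt)(q/b)\cP\psi+O(\eta^2)$, which has the required sign when
$C_0$ is large.
\end{proof}

The exponent $\theta$ comes from the second-order part of $\cP$.  If
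$\nabla^2\psi$ is the quadratic form $(dy-u\,dS)^2$, that part is
$-\frac12D(q,u)$, where
\[
   D(q,u)=\frac{(1-b)\bigl(u+\log(1-b)\bigr)^2+bt(\log b)^2
   +b(1-t)(u+\log b)^2}{1-bt}.
\]

\begin{lemma}[variance]\label{lem:var}
For $u=U\in(0,L]$ we have $D(q,u)\,K''=\theta$.
\end{lemma}

\begin{proof}
The three numbers being squared have mean $(1-bt)U-h(b)=0$ under the
weights $\pi_j$, and the first of them is $qK$.  So the last two,
weighted by $t$ and $1-t$, have mean $-(1-b)qK/b$.  Their variance is
$t(1-t)U^2$.  Therefore
\[
   (1-bt)D=\frac{1-b}b\,q^2K^2+bt(1-t)U^2
   =\frac{q^2b(1-b)h(t)^2}{(1-bt)^2}\,(1+R).
\]
Now multiply by $K''=-1/(q^3\dot K)$ and use \eqref{eq:ode}.
\end{proof}

\section{The proofs}\label{sec:proofs}

\subsection{The barriers}
In this section $q,t,b,K,\theta$ are evaluated at $u=y/S$.  The parameters
used by $\cP$ and Lemma~\ref{lem:step} are written $\tilde q=1/\psi_y$ and
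$\tilde b$.  For constants $Z\ge1$, $A$ and $B$, put
\[
   z=LS-y+Z,\qquad W(z)=-\log z+Az^{-1/2},
\]
\begin{equation}
   \psi=SK+E,\qquad
   E=\theta\cdot\bigl(\tfrac12\log k+\log S+W(z)-Bk^{-1/4}\bigr).
   \label{eq:barrier}
\end{equation}
We shall take $A=-1$ and $B<0$ for the lower bound, and $A=8q_*Z^{3/2}$
and $B>0$ for the upper bound.  Since $\theta\log b$ is bounded,
\begin{equation}
   \psi-\Psi\ \text{ is bounded on }\Omega . \label{eq:close}
\end{equation}

The constants are chosen in the order $Z$, $B$, $k_0$.  A constant in
$O(\cdot)$ is absolute, while one in $O_*(\cdot)$ may depend on $Z$ and
$B$.  All estimates below concern points of $\Omega$ with $k>k_0$, where
$k_0$ is large in terms of $Z$ and $B$.  Note that $S>2k_0$ at such
points.  Put $w=-W'=z^{-1}+\frac A2z^{-3/2}$.  For both choices of $A$,
\[
   \tfrac1{2z}\le w\le1+4q_*,\qquad w=O_*(1/z),\qquad
   W''=O(w/z),\qquad W'''=O(w/z^2).
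\]

The operator $\partial_S+u\partial_y$ annihilates $u$, and it sends $k$ to
$k/S$ and $z$ to $(z-Z)/S$.  Moreover $\partial_S(SK)=\lambda(1/q)$ and
$\partial_y(SK)=1/q$.  This gives the exact identity
\begin{equation}
   \psi_S-\lambda(\psi_y)=J(u,E_y)
   +\frac\theta S\Bigl(\frac12+\frac B4k^{-1/4}-\frac A2z^{-1/2}+Zw\Bigr),
   \label{eq:first}
\end{equation}
where $J(u,x)=\lambda(1/q)-ux-\lambda(1/q+x)$.  By \eqref{eq:legendre},
$J(u,x)>0$ for $x\ne0$.  We also have
\begin{equation}
   \nabla^2(SK)=\frac{K''}S\,(dy-u\,dS)^2 . \label{eq:hess}
\end{equation}

\begin{lemma}[far from minimal space]\label{lem:far}
If $u\le L/2$, then \eqref{eq:hyp} holds with $\eta=O_*(1/k)$, and $\psi$
is a subsolution when $B<0$ and a supersolution when $B>0$.  The box $Q$
lies in $\{k\ge1\}$.
\end{lemma}

\begin{proof}
Here $z\asymp S\ge k$.  On functions of $u$, the operators $y\partial_y$
and $-S\partial_S$ act as $u\,d/du$.  We have $\theta\in q^{-1}\cB$ and
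$u^2K''\in bq^{-1}\cB$.  So Lemma~\ref{lem:unif} and \eqref{eq:hess} give,
for all $u\le3L/4$,
\begin{equation}
\begin{aligned}
   S^iy^j\partial_S^i\partial_y^j(SK)&=O(k/q) &&(i+j=2,3),\\
   S^iy^j\partial_S^i\partial_y^jE&=O_*\bigl((\log k)/q\bigr) &&(i+j\le3).
\end{aligned}
\label{eq:symb}
\end{equation}
As $y\asymp qk$, we get $q^2E_y=O_*(\zeta)$ with $\zeta=(\log k)/k$.  Hence
$\tilde q=q+O_*(\zeta)$ and $\tilde b\asymp b$.  The box $Q$ has width
$1\le S/k$ and height $O(q)=O(y/k)$.  So $S$, $y$ and $u$ vary on it by
factors $1+O(1/k)$, and by Lemma~\ref{lem:unif} so do $q$, $b$ and $k$.
Since $\tilde b^{-1}\asymp S/k$ and $\tilde q\asymp y/k$, the bounds
\eqref{eq:symb} give \eqref{eq:hyp} with $\eta=O_*(1/k)$.

We now estimate $(q/b)\cP\psi$.  Between $1/q$ and $1/\tilde q$ we have
$\lambda''=O(q^3b)$, so $(q/b)J(u,E_y)=O(q^4E_y^2)=O_*(\zeta^2)$.  By
\eqref{eq:symb}, the Hessian of $E$ contributes $O_*(\zeta/k)$.  Between
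$q$ and $\tilde q$, with $u\asymp qb$ fixed, the derivative of $D$ in its
first argument is $O(q^2b)$.  Also $K''\asymp1/(q^3b)$.  Hence, by
Lemma~\ref{lem:var}, the Hessian of $SK$ contributes
\[
   -\frac qb\cdot\frac{K''}{2S}\,D(\tilde q,u)=-\frac{q\theta}{2k}+O_*(\zeta/k).
\]
This cancels the term $\frac12$ in \eqref{eq:first}, and we are left with
\[
   (q/b)\cP\psi=\tfrac14\,q\theta\,Bk^{-5/4}+O_*(k^{-3/2}).
\]
As $q\theta\ge1$ and $\eta^2=O_*(k^{-2})$, Lemma~\ref{lem:step} applies for
large $k_0$.
\end{proof}

In the remaining range put $\ell=\log S$ and
\[
   M=Az^{-5/2}+A^2z^{-3},\qquad
   G=\frac{\theta^2}{8K''}\,M
   +\frac\theta S\Bigl(\frac B4k^{-1/4}-\frac A2z^{-1/2}\Bigr).
\]

\begin{lemma}[near minimal space]\label{lem:near}
Let $Z$ be large and $u\ge L/2$.  Then $\tilde q\asymp\tilde b\asymp1$, the
box $Q$ lies in $\{k\ge1\}$, and \eqref{eq:hyp} holds with some
$\eta\le1/C_0$ such that $\eta^2=O(w/z^2)+O_*(\ell/(Sz))$.  There are an
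absolute constant $C_1$ and a constant $C_*=C_*(Z,B)$ such that, with
\[
   \Delta=C_1w^3+C_*\,\ell^2/(Sz),
\]
$\psi$ is a supersolution if $G\ge\Delta$ and a subsolution if
$G\le-\Delta$.
\end{lemma}

\begin{proof}
Now $q,b,\theta,K''\asymp1$, $k\asymp S$ and $Z\le z\le S$.  Derivatives of
order $j\le3$ of $K$, $\theta$ or $b$, as functions of $(S,y)$, are
$O(S^{-j})$.  Differentiating \eqref{eq:barrier} therefore gives
\begin{align}
   E_y&=\theta w+O_*(\ell/S), \label{eq:d1}\\
   \nabla^2\psi&=\Bigl(\frac{K''}S+\theta W''\Bigr)(dy-u\,dS)^2
      +O_*\Bigl(\frac\ell{Sz}\Bigr), \label{eq:d2}\\
   \nabla^3\psi&=O(w/z^2)+O_*\Bigl(\frac\ell{Sz}\Bigr). \label{eq:d3}
\end{align}
In \eqref{eq:d2} we replaced $(dy-L\,dS)^2$ by $(dy-u\,dS)^2$, using
$0\le L-u\le z/S$.  By \eqref{eq:d1}, $\tilde q$ lies in a compact
subinterval of $(0,\infty)$ that does not depend on $Z$ or $B$.  This
fixes $q_0$ and $C_0$.  The box has bounded size, so $z$, $w$ and $k$ vary
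on it by bounded factors, and \eqref{eq:d2} and \eqref{eq:d3} hold
throughout it.  They give \eqref{eq:hyp} with the stated $\eta$, which is
small when $Z$ and then $k_0$ are large.

By \eqref{eq:legendre} and Taylor's formula,
\[
   J(u,E_y)=\frac{E_y^2}{2K''}+O(|E_y|^3)
   =\frac{\theta^2w^2}{2K''}+O(w^3)+O_*\Bigl(\frac{\ell^2}{Sz}\Bigr).
\]
Replacing $\tilde q$ by $q$ in the second-order part of $\cP$ costs
$O(|E_y|\,|\nabla^2\psi|)=O(w^2/z)+O_*(\ell/(Sz))$.  After this
replacement, by \eqref{eq:d2} and Lemma~\ref{lem:var}, that part is
\[
   -\frac\theta{2S}-\frac{\theta^2W''}{2K''}+O_*\Bigl(\frac\ell{Sz}\Bigr).
\]
Add this to \eqref{eq:first}.  The terms $\theta/(2S)$ cancel, and
$w^2-W''=M/4$.  Since $1/z\le2w$, we obtain
\[
   \cP\psi=G+O(w^3)+O_*\bigl(\ell^2/(Sz)\bigr).
\]
The quantity $\eta^2$ obeys the same bound as this error, so
Lemma~\ref{lem:step} finishes the proof.
\end{proof}

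We shall use two instances of the weighted arithmetic--geometric mean
inequality.  For every $\varepsilon>0$,
\begin{equation}
   \frac{z^{-1/2}}S\le\varepsilon z^{-5/2}+\varepsilon^{-1/4}S^{-5/4},
   \qquad
   \frac{\ell^2}{Sz}\le\frac{\ell^2}{S^{1/4}}\bigl(z^{-5/2}+S^{-5/4}\bigr).
   \label{eq:young}
\end{equation}

\subsection{The lower bound}\label{sec:lower}
Take $A=-1$ and $B<0$, and let $u\ge L/2$.  Then $w^3\le z^{-3}$ and
$M=-z^{-5/2}+z^{-3}$.  So for a large fixed $Z$ there is an absolute
$c_1>0$ with
\[
   G+\Delta\le-c_1\bigl(z^{-5/2}+|B|S^{-5/4}\bigr)
   +O\bigl(z^{-1/2}/S\bigr)+C_*\,\ell^2/(Sz).
\]
By the first inequality of \eqref{eq:young}, with $\varepsilon$ small and
then $|B|$ large, the middle term absorbs at most half of the first.  By
the second inequality, with $k_0$ large, so does the last term.  Hence
$G\le-\Delta$.  Lemmas~\ref{lem:far} and~\ref{lem:near} now show that $\psi$
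is a subsolution on $\Omega\cap\{k>k_0\}$.  It is bounded on the rest of
$\Omega$ by \eqref{eq:close} and Lemma~\ref{lem:init}.
Lemma~\ref{lem:comp}(a) gives $\log d\ge\Psi-O(1)$ on $\Omega$.

\subsection{The upper bound}
Take $A=8q_*Z^{3/2}$ and $B>0$.  Lemma~\ref{lem:far} covers $u\le L/2$, so
let $u\ge L/2$.  Fix an absolute $\varepsilon_0>0$ such that
$3\varepsilon_0C_1\le\theta^2/(16K'')$ throughout this range.  There are
three cases.  In the first two we assume $y\le L(S-2)$.  This inequality,
which also holds when $u\le L/2$, ensures that neighbours in $Q$ belong
to $\Omega$.

\emph{Case 1: $w\le\varepsilon_0$.}  We have $w^2\le z^{-2}+M$ and
$wz^{-2}\le(A^{-2}+Z^{-1})M$.  So $w^3\le3\varepsilon_0M$ for large $Z$.
As $M\ge Az^{-5/2}$, there is an absolute $c_2>0$ with
\[
   G-\Delta\ge c_2\bigl(Az^{-5/2}+BS^{-5/4}\bigr)
   -O\bigl(Az^{-1/2}/S\bigr)-C_*\,\ell^2/(Sz).
\]
By \eqref{eq:young} this is positive when $B/A$ and then $k_0$ are large.
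Lemma~\ref{lem:near} applies.

\emph{Case 2: $w>\varepsilon_0$.}  By \eqref{eq:d1}, $E_y$ lies in a fixed
compact subinterval of $(0,\infty)$.  As $J$ is continuous and positive
there, $J(u,E_y)\ge c_3$ for an absolute $c_3>0$.  The other term of
\eqref{eq:first} is $O_*(1/S)$.  Both $\nabla^2\psi$ and $\eta^2$ are
$O(1/Z)+O_*(\ell/S)$.  So for large $Z$ and $k_0$ we have
$\cP\psi\ge c_3/2$ with $\eta$ as small as we please, and
Lemma~\ref{lem:step} applies.

\emph{Case 3: $L(S-2)<y\le L(S-1)$.}  We use the split $s=\frac12$, whose
neighbours $(S,y-L)$ and $(S-1,y-L)$ lie in $\Omega$.  On the segment from
$(S,y)$ to $(S-1,y-L)$ the value of $z$ is constant and $u=L-O(1/S)$.
Hence
\[
   \psi(S-1,y-L)-\psi(S,y)=-K_*+O_*(\ell/S).
\]
On the segment from $(S,y)$ to $(S,y-L)$ we have $z\le Z+3L$, so
$w\ge4q_*\bigl(Z/(Z+3L)\bigr)^{3/2}$.  Since $q_*\theta_*\ge1$,
\eqref{eq:d1} gives $\psi_y\ge3$ there for large $Z$ and $k_0$.  By
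\eqref{eq:81},
\[
   e^{\psi^{(2)}-\psi(S,y)}\le\tfrac18+0.81+O_*(\ell/S)<1 .
\]
For this split $\psi^{(1)}\le\psi^{(2)}$, so $\psi$ is a supersolution.

Lemma~\ref{lem:comp}(b) now gives $\log d\le\Psi+O(1)$ on $\Omega$.  The
points with $k<1$ are covered by Lemma~\ref{lem:init}.  This completes the
proof of \eqref{eq:goal}.

\subsection{From marginals to moves}
Let $2\le n\le2^{S-1}$ and $y=\log n$.  Since $d(\cdot,S)$ is
nondecreasing,
\[
   \tfrac n2\,d(n/2,S)\le F(n,S)\le n\,d(n,S).
\]
Let $\psi$ and $k_0$ be as in Section~\ref{sec:lower}.  If $k\le k_0$, both
marginals are $\asymp1$ by Lemma~\ref{lem:init}.  If $k>k_0$, then the box
$Q$ contains the segment from $(S,y-L)$ to $(S,y)$, and $\psi_y$ is
bounded on this segment by \eqref{eq:hyp}.  Both endpoints lie in
$\Omega$, where $\log d-\psi$ is bounded by \eqref{eq:goal} and
\eqref{eq:close}.  In either case $d(n/2,S)\asymp d(n,S)$, and so
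\begin{equation}
   F(n,S)\asymp n\,d(n,S)\asymp n\,e^{\Psi(S,\log n)} . \label{eq:Fd}
\end{equation}
As $LS-y=L(S-\log_2n)$, this is Theorem~\ref{thm:all}.

\subsection{Minimal space and the value of the constant}
Suppose that $1\le S-\log_2n\le2$.  Then $u=L-O(1/S)$, and since $K$ and
$\theta$ are smooth at $u=L$,
\[
   SK=SK_*+O(1),\qquad \theta\log S=\theta_*\log S+O(1).
\]
With $c=2e^{K_*}$, Theorem~\ref{thm:all} becomes
\begin{equation}
   F(n,S)\asymp c^{\,S}S^{\beta}. \label{eq:wall}
\end{equation}
The case $S=p$, $n=2^{p-1}$ is Theorem~\ref{thm:main}.  The argument does
not decide whether $f_p/(c^pp^\beta)$ converges.

Solving \eqref{eq:curve} together with $b=t^q$ and $h(b)=(1-bt)L$ gives
\[
   q_*\approx1.51538,\quad t\approx0.44338,\quad b\approx0.29156,\quad
   R\approx0.11718,\quad \theta_*\approx0.7990 ,
\]
and hence $\beta\approx1.1985$.  These decimals are numerical evaluations
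of the exact formulas, not certified enclosures, and no proof uses them.

\subsection{Complete computations}
Cut a shortest complete computation at a moment when node $n$ is pebbled.
One of the two parts, read from its empty end, has at most $T(n,S)/2$
moves.  Play that part, pebble node $n+1$, and undo the part.  This shows
that $F(n{+}1,S{+}1)\le T(n,S)+1$.

For the converse we use the half-reach $H(n,S)$ of \cite{Yoko26}: the
fewest moves that put a pebble on node $n$ with at most $S$ pebbles, when
other pebbles may stay behind.  Put $H(0,S)=0$.  Undoing such a play gives
$T(n,S)\le2H(n,S)$.  We claim that
\[
   H(m{-}1,S)\le(m-1)\,d(m,S{+}1)\qquad(1\le m\le2^S).
\]
This is trivial for $m=1$.  For $m\ge2$, leave a single pebble on node
$\lfloor m/2\rfloor$ and continue from there with $S-1$ pebbles.  By
induction on $S$ and \eqref{eq:mono},
\[
   H(m{-}1,S)\le F\bigl(\lfloor m/2\rfloor,S\bigr)
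   +H\bigl(\lceil m/2\rceil-1,S{-}1\bigr)
   \le(m-1)\,d(m/2,S)\le(m-1)\,d(m,S{+}1).
\]
Taking $m=n+1$ and using \eqref{eq:Fd}, we get
$T(n,S)\asymp F(n{+}1,S{+}1)$.  Finally, for $S=S_{\min}(n)$ we have
$1\le S+1-\log_2(n+1)<2$.  So \eqref{eq:wall} gives
$T(n,S)\asymp c^SS^\beta\asymp n^{\log_2c}(\log n)^\beta$ for $n\ge2$,
which proves Theorem~\ref{thm:complete}.

\end{document}
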